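# A short proof of the blocking-trail theorem for f-matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabow proved that a blocking set of augmenting trails for an f-matching of a multigraph can be found in linear time, and that the matching left in the residual graph has maximum cardinality. We prove this with three short lemmas. We run a depth-first search on half-edges and show that the bases left on the stack already block every augmenting trail. The argument works for any scanning order, gives a stronger residual statement, and covers Gabow's own procedure. The only outside result used is linear-time set union on a growing tree.

## 1. Introduction

Let $G=(V,E)$ be a multigraph with $m$ edges and no isolated vertices. Loops are allowed. Let $f:V\to\mathbb Z_{\ge0}$, and let $M\subseteq E$ be an *$f$-matching*, meaning that $\operatorname{def}(v):=f(v)-\deg_M(v)\ge0$ for all $v$.

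An *augmenting trail* is a trail $A$ whose edges lie alternately outside and inside $M$, with the first and last outside, such that $M\oplus A$ is an $f$-matching. A set $\mathcal A$ of edge-disjoint augmenting trails is *augmenting* if
$$\operatorname{def}_{\mathcal A}(v):=\operatorname{def}(v)-\#\{\text{ends of trails of }\mathcal A\text{ at }v\}\ \ge\ 0\qquad\text{for all }v.$$
A maximal augmenting set is *blocking*.

For $R\subseteq E$ put $f_R(v)=\deg_{M\cap R}(v)+\operatorname{def}_{\mathcal A}(v)$. Call $R$ *exhausted* if $M\cap R$ is a maximum cardinality $f_R$-matching of $(V,R)$. If $E\setminus E(\mathcal A)$ is exhausted, then $\mathcal A$ is blocking, since one more trail would enlarge that matching.

### Previous results

Gabow [4, Theorem 5.5] proved that his procedure `find_trails`, which takes $O(m)$ time, finds a blocking set $\mathcal A$. His theorem also says that the *residual graph* is exhausted. This graph consists of $E\setminus E(\mathcal A)$ together with the edges of the *complete* blossoms, those from which the search has retreated.

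To our knowledge, his is the only published proof. In the arXiv text, which we follow, it takes eighteen auxiliary statements. It uses edge-contracted and skew blossoms, a three-stage history of each vertex, and a tightness analysis of the min–max formula for $f$-matchings.

Huang and Pettie [7] give an $O(m\,\alpha(m,|V|))$-time algorithm for a variant that also removes alternating cycles. For $f\equiv1$, the linear-time depth-first algorithm is due to Gabow and Tarjan [6]. Detailed proofs are given by Gabow [3] and by Mehlhorn and Nobahari [8]. That algorithm scans in a special order, so that each augmenting path contains every incompletely scanned outer vertex.

### What is new

Section 3 defines a search by five rules, which may be applied in any order.

**Theorem 1.**

* **(a)** Every run of the search outputs an augmenting set $\mathcal A$. There is a set $F\subseteq E(\mathcal A)$, containing no edge of any blossom, such that every $R\subseteq E\setminus F$ is exhausted. In particular, $\mathcal A$ is blocking and the residual graph is exhausted.
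* **(b)** A run, with its trails listed explicitly, can be computed in $O(m)$ time on a word RAM.
* **(c)** Gabow's `find_trails` performs a run, in $O(m)$ time.

Part (a) strengthens Gabow's statement, since the edges of *all* blossoms, complete or not, may be put back. The main new step is Lemma 4, which needs neither a special scanning order nor a min–max formula.

Sections 2–5 prove (a) and (b), and thus solve the problem completely. Section 6 serves only to transfer the result to Gabow's particular procedure.

We borrow the following ideas, and prove what we need from them.

* Passing to half-edges goes back to Tutte [10]; see Nguyễn [9] for its use with trails.
* The search steps are Edmonds' [1], with shrinking postponed as in [6].
* The path labels follow [2].
* The closing induction of Lemma 4 is a standard alternating-tree argument, as in [3, §4]. Gabow's vertex labelling in [4] also disregards incomplete blossoms.

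## 2. Half-edges

Split each edge into two *halves* $x$ and $\bar x$, one at each endpoint, and call them *mates*. Place $\min\{\operatorname{def}(v),\deg_G(v)+2\}$ *stubs* at each vertex $v$. Stubs have no mates. Halves and stubs are called *nodes*, and there are $O(m)$ of them.

Colour the stubs and the halves of edges of $M$ red. Colour all other halves blue. Two nodes are *neighbours*, written $x\sim y$, if they lie at the same vertex and have different colours.

A *route* to $x_k$ is a sequence of distinct nodes
$$x_0,\ \bar x_1,x_1,\ \dots,\ \bar x_k,x_k\qquad(k\ge0)$$
in which $x_0$ is a stub and $x_{i-1}\sim\bar x_i$ for $1\le i\le k$. An *augmenting path* is a route followed by another stub $t\sim x_k$. It is simply an augmenting trail with a stub attached at each end.

Node-disjoint augmenting paths therefore give an augmenting set $\mathcal A$. They use at most $\deg_G(v)$ stubs at $v$, because each used stub is next to its own half at $v$. Hence
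$$\min\{\operatorname{def}_{\mathcal A}(v),2\}\ \le\ \#\{\text{unused stubs at }v\}\ \le\ \operatorname{def}_{\mathcal A}(v).\tag{1}$$

## 3. The search

We grow a forest $T$ of nodes, whose roots are stubs. The parent of $z$ is $p(z)$. A node counts as its own ancestor and descendant.

* A node is *touched* if it or its mate is in $T$, or if it lies on a path already output.
* A node of $T$ is a *base* if it has no mate in $T$.
* For $z\in T$, let $\operatorname{base}(z)$ be the nearest ancestor of $z$ that is a base. The *blossom* $B(z)$ is the set of nodes $w\in T$ with $\operatorname{base}(w)=\operatorname{base}(z)$. Its *edges* are the edges of $G$ with both halves in it.

A node of $T$ that is not a base never becomes one. So two nodes in the same blossom stay in the same blossom.

A *run* repeats the following while an untouched stub $r$ exists. Make $r$ a new root of $T$, and start a search with a stack containing only $r$. Throughout, $b$ denotes the top of the stack, and $B=B(b)$ is the *current* blossom. Apply any applicable rule until the search ends. In the first four rules, $x$ is any node of $B$.

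> **Augment.** If $x\sim t$ for an untouched stub $t$, output the route $P(x)$ of Section 4 followed by $t$. End the search.
>
> **Grow.** If $x\sim y$ for an untouched half $y$, add $\bar y$ to $T$ as a child of $x$, and push $\bar y$.
>
> **Shrink.** If $x\sim y$ for a finished node $y\notin B$, take all bases $c\ne b$ on the tree path from $b$ down to $y$. Add their mates $\bar c$ to $T$ as children of $x$.
>
> **Finish.** If $x$ is unfinished and none of the three rules above applies at $x$, mark $x$ *finished*.
>
> **Retreat.** If all nodes of $B$ are finished, call the present set $B$ *complete* and pop $b$. End the search if the stack is empty.

The Finish rule gives our basic invariant.

> **(N)** All neighbours of a finished node are touched. Two finished neighbours lie in the same blossom.

For the second sentence, consider the moment when the later of the two was finished. Shrink did not apply at it, so the earlier one was in its blossom.

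**Lemma 2.** During a search:

* **(a)** The stack consists of the bases on the tree path from the root to $b$.
* **(b)** Each blossom contains the mates of all its nodes other than its base.
* **(c)** If $x\in B$ has a finished neighbour $y$, then $y$ is a descendant of $b$. In particular, Shrink is well defined.

*Proof.* Suppose (a) and (b) have held so far. We first deduce (c). By (b), either $x=b$, or both $x$ and $\bar x$ are descendants of $b$. In either case $x$ was untouched until $b$ was pushed. By (N), $y$ was finished after that moment. A node is pushed at most once, so $b$ was on the stack when $y$ was finished. At that time $y$ was in the current blossom, so by (a) it is a descendant of $b$.

Now consider the next step. The bases $c$ taken by Shrink are proper descendants of $b$, so they have mates and are not on the stack. They cease to be bases, and so their blossoms and the new nodes $\bar c$ all join $B$. This preserves (a) and (b). The other rules, and the start of a search, clearly preserve them too. ∎

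Some rule always applies. Each step adds a node to $T$, finishes a node, pops a node or touches a stub. So every run ends after $O(m)$ steps, with all stubs touched.

## 4. Correctness

### The output paths

When a node $z$ enters $T$ we define a sequence $P(z)$ ending in $z$. It always extends $P(p(z))$. For an ancestor $u$ of $z$ we can therefore write $P(u,z)$ for the part of $P(z)$ from $u$ onward. With $x,y,c$ as in the rules, and with rev denoting reversal, put

* $P(r)=r$ for a root $r$;
* $P(\bar y)=P(x),\,y,\,\bar y$ in a Grow step;
* $P(\bar c)=P(x),\,\operatorname{rev}P(c,y),\,\bar c$ in a Shrink step.

**Lemma 3.** At all times, for each $z\in T$, the sequence $P(z)$ is a route and $P(\operatorname{base}(z),z)$ lies in $B(z)$.

*Proof.* Assume this holds before a step. Every non-root base $c$ was added by Grow, so $P(c)=P(p(c)),\bar c,c$. Let $a$ be a base that is an ancestor of $z$. Applying the hypothesis to each blossom on the tree path from $a$ to $z$ gives
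$$P(a,z)\ \subseteq\ B(a)\cup\bigcup_c\big(B(c)\cup\{\bar c\}\big),\tag{2}$$
where $c$ ranges over the other bases on that path. The sets on the right that belong to different bases are disjoint.

By (2), $P(x)$ consists of touched nodes. So Grow preserves the statement.

Consider a Shrink step. By (2), $P(x)$ lies in the sets belonging to bases on the stack. The appended part $\operatorname{rev}P(c,y),\bar c$ lies in the sets belonging to the bases taken by Shrink. So $P(\bar c)$ has no repeated node. The appended part is the reverse of a final segment of the route $P(y)$ made of whole pairs of mates, and it starts at $y\sim x$. Hence $P(\bar c)$ is a route.

Finally, (2) with $a=b$ shows that $P(b,z)$ lies in the enlarged blossom for each old node $z$ of that blossom. The same follows for each new node $\bar c$ from the definition of $P(\bar c)$. ∎

Each output is thus an augmenting path. By (2), its nodes were all first touched in the search that outputs it. So the output paths are node-disjoint and give an augmenting set $\mathcal A$.

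### The stack blocks every path

Let $U$ consist of all nodes that are on the stack at some Augment step, together with the stubs $t$ of those steps. By Lemma 2(a), every node of $U$ lies on an output path.

**Lemma 4.** At the end of a run, every augmenting path contains a node of $U$.

*Proof.* Blossoms only grow and merge, so any two complete sets are nested or disjoint. Call the maximal complete sets *cells*. By Lemma 2(b), a cell has exactly one node with no mate in the cell. Call it the *head* of the cell. We need two facts.

1. *If two neighbours lie in cells, they lie in the same cell.* When the later of the cells became complete, both nodes were finished. By (N), that cell contains both.
2. *If $z$ is touched, and neither $z$ nor its mate (if any) is in $U$, then $z$ or its mate lies in a cell.* One of them was pushed. It is not in $U$, so it was popped by Retreat.

In particular, every stub outside $U$ is the head of a cell.

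Suppose that an augmenting path $x_0,\bar x_1,x_1,\dots,\bar x_k,x_k,t$ avoids $U$. We show by induction that

> $x_i$ lies in a cell whose head is among $x_0,\dots,x_i$.

This holds for the stub $x_0$. Suppose $x_{i-1}$ lies in such a cell $C$. It is finished, so $\bar x_i$ is touched. By fact 2, $\bar x_i$ or $x_i$ lies in a cell.

* If $\bar x_i$ lies in a cell, that cell is $C$, by fact 1. The nodes of the path are distinct, so $\bar x_i$ is not the head of $C$. Hence $x_i\in C$.
* Otherwise $x_i$ lies in a cell that omits its mate, so $x_i$ is the head of that cell.

This completes the induction. The stub $t$ is the head of a cell, and by fact 1 this is the cell of $x_k$. So $t$ is among $x_0,\dots,x_k$, a contradiction. ∎

**Proof of Theorem 1(a).** Let $F$ be the set of edges with a half in $U$. Then $F\subseteq E(\mathcal A)$. A half in $U$ is a base when its search ends, and it remains one, because Shrink acts only within the current tree. So $F$ contains no edge of any blossom.

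Let $R\subseteq E\setminus F$, and suppose $N\subseteq R$ is an $f_R$-matching with $|N|>|M\cap R|$. Consider the edges of $N\oplus(M\cap R)$. At each vertex, pair their blue halves with their red halves as far as possible. This splits these edges into alternating trails.

Some trail has more blue edges than red edges, so it begins and ends with unpaired blue halves. The number of unpaired blue halves at $v$ is
$$\max\{0,\ \deg_N(v)-\deg_{M\cap R}(v)\}\ \le\ \operatorname{def}_{\mathcal A}(v).$$
By (1), we can attach distinct unused stubs to the two ends of this trail. The result is an augmenting path that avoids $U$, contradicting Lemma 4. ∎

## 5. Linear time

We use the same data structure as [4].

**Incremental tree set union** (Gabow and Tarjan [5]). *Let a rooted tree, initially a single node, be partitioned into subtrees called parts. On a word RAM, any online sequence of $q$ operations of the following kinds takes $O(q)$ time: add a leaf as a new part; unite a part with the part containing the parent of its top node; find the top node of the part containing a given node.*

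**Proof of Theorem 1(b).** Put a dummy root above the roots of $T$, and let the blossoms be the parts. Then $\operatorname{base}(z)$ is one find. A Shrink step follows $\operatorname{base}(y)$, $\operatorname{base}(p(\operatorname{base}(y)))$, and so on up to $b$. It uses $O(1)$ operations for each node it adds to $T$.

*Choosing a rule.* Each blossom keeps a list of its unfinished nodes, and the lists are concatenated when blossoms merge. If the list of $B$ is empty, Retreat. Otherwise let $x$ be its first entry.

The neighbours of $x$ form a single *class*, consisting of all nodes of one colour at one vertex. For each class we keep two lists.

* The first is a doubly linked list of its untouched nodes. It decides in constant time whether Augment or Grow applies at $x$.
* The second is a list $L$ of finished nodes of the class. It has at least one entry from every blossom that contains such a node. A node is appended to $L$ when it is finished.

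To test for Shrink, delete the first entry of $L$ for as long as the first two entries lie in the same blossom. Blossoms never split, so $L$ keeps its property. Afterwards, either $L$ has at most one entry, or one of its first two entries lies outside $B$. So inspecting at most two entries either finds a suitable $y$ or shows that none exists. If none of the three rules applies, Finish $x$.

There are $O(m)$ steps, and each node is deleted from a list $L$ at most once. So all this takes $O(m)$ time.

*Listing the paths.* With each non-root $z\in T$, store the node $\ell(z)=y$ of the step that added it. Put $P(u,u)=u$ for every node $u$. For a proper ancestor $u$ of $z$, the definitions for both Grow and Shrink give
$$P(u,z)=P(u,p(z)),\ \operatorname{rev}P(\bar z,\ell(z)),\ z.$$
Read from right to left, this formula also lists $\operatorname{rev}P(u,z)$. Every recursive call prints one node itself, so a path is listed in time proportional to its length. The paths are disjoint, so the total time is $O(m)$. ∎

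## 6. Gabow's procedure is a run

This section proves Theorem 1(c). Call a blossom *big* if it has more than one node; Gabow reserves the word "blossom" for these. A vertex *occurs* in a blossom if the blossom has a node at that vertex.

A blossom is *below* $B$ if its base is a proper descendant of $b$. Such a blossom is complete, because its base has been popped and only the current blossom gains nodes.

### The procedure

Gabow's call for an edge arriving at $v$ is written here as $d(a)$, where $a$ is the half of that edge at $v$. His artificial root edges are our stubs, and his tree nodes are our pushed nodes. His tree and $T$ agree once blossoms are contracted. Each vertex $v$ has a list $BL(v)$, initially empty.

For $a$ at $v$, with $B=B(a)$, the call $d(a)$ does the following.

1. If Augment applies at $a$, perform it and abandon all calls.
2. While Grow applies at $a$, perform it and call $d$ on the new node.
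3. Repeat the following, going to step 4 as soon as no entry is removed.
   * (i) If $v$ occurs in no big blossom, remove an entry $y$ from $BL(v)$, provided that this list contains a neighbour of $a$.
   * (ii) If $v$ occurs in a big blossom equal to or below $B$, remove an entry $y$ from $BL(v)$, provided that this list is nonempty.
   * (iii) Otherwise remove nothing.

   If an entry $y\notin B$ was removed, merge into $B$ the blossoms on the tree path down to $y$. Let $c_1,\dots,c_k$ be their bases, from the top down. Call $d(\bar c_2),\dots,d(\bar c_k)$. The node $\bar c_1$ is *skipped*.
4. Append $a$ to $BL(v)$ and return.

For each vertex $\alpha$, the main loop starts searches from $\alpha$ while $\operatorname{def}_{\mathcal A}(\alpha)>0$ and no call at $\alpha$ has returned. Here $\mathcal A$ is the set of trails found so far.

We have made two conventions explicit that the pseudocode of [4] leaves implicit: the test in the main loop is repeated, and case (iii) leaves the loop.

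### The simulation

We read each merge as a Shrink step, and the return of $d(a)$ as Finish at $a$. If $a$ was pushed, we then also Finish the remaining skipped nodes of $B$ and Retreat. The node of the running call is thus always in the current blossom.

We show by induction that all these steps are legal, together with the following invariant.

> **(P)** If $v$ occurs in a big blossom, that blossom has two unskipped nodes at $v$ of different colours, at least one of them finished.

**Merges.** It suffices to find an unskipped $x\in B$ and a finished unskipped $y'\in B(y)$ with $x\sim y'$. The removed entry $y$ is itself finished and unskipped.

* In case (i), the finished nodes at $v$ lie in different blossoms, so by (N) they all have one colour. Take $x=a$ and $y'=y$.
* In case (ii) with $B$ big, take $y'=y$ and obtain $x$ from (P).
* In case (ii) with $B=\{a\}$, some blossom $C$ below $B$ has finished unskipped nodes of both colours at $v$, by (P). Then $y\in C$ by (N). Take $x=a$, and let $y'$ be the one of those two nodes that is a neighbour of $a$.

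The merge preserves (P). Each new node $\bar c_i$ lies at the same vertex as $p(c_i)$, so only the vertices of the merged one-node blossoms need a new pair. If $B$ or $B(y)$ has one node, use $x,y'$. If $B(c_i)=\{c_i\}$ with $i<k$, use $c_i,\bar c_{i+1}$.

**Returns.** When $d(a)$ reaches step 4, steps 1 and 2 have excluded Augment and Grow at $a$. Suppose that $a$ has a finished neighbour $y\notin B$. By Lemma 2(c), $C=B(y)$ is below $B$, so it is complete.

The blossom $C$ has an unskipped node at $v$, by (P) or because $C=\{y\}$. Among these nodes, let $z$ be the one whose call returned last. Then $z$ is still in $BL(v)$. Indeed, a call that removed $z$ would belong to a node of $C$ at $v$, and would have returned later. So the loop was not left in case (ii). Nor was it left in case (i), where $z=y$.

In case (iii) we have $B=\{a\}$ and $C=\{y\}$, and $v$ occurs in a big blossom that is not below $B$. By (P), there is a finished node $w$ at $v$ that is not a descendant of $a$. By Lemma 2(a), $w$ was finished before $a$ was pushed, when both $a$ and $y$ were untouched. But one of $a,y$ is a neighbour of $w$, contradicting (N). So Finish at $a$ is legal.

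If $a$ was pushed, all unskipped nodes of $B$ are now finished. By (P), each skipped node of $B$ has the same neighbours as some finished node of $B$. By (N), it too may be finished. Retreat then applies.

**Stubs.** Gabow states the test in step 1 in terms of deficiencies. By (1), his test says that $a$ has a neighbouring stub that is unused and is not the current root. Such a stub is untouched: otherwise it would be the finished root of an earlier search, contrary to Lemma 2(c). So his test agrees with ours. Likewise, the condition of the main loop guarantees an unused stub at $\alpha$, and this stub is untouched because no search from $\alpha$ has failed.

Suppose an untouched stub $r$ remains at $\alpha$ when the procedure stops. Then some node $a$ at $\alpha$ is finished. By (N), $a$ is not a neighbour of $r$, so $a$ and $r$ have the same neighbours. These are all touched, and none is finished, since $r$ is untouched. A search from $r$ therefore consists of Finish and Retreat only. Appending these searches gives a full run with the same output.

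Gabow records each trail with its blossoms contracted. The recorded edges form the set $F$, and Lemma 3 supplies the expansion. His residual graph avoids $F$, so Theorem 1(a) gives both assertions of his theorem.

**Time.** There are $O(m)$ calls. Each pass through step 3 either leaves the loop or removes an entry made by an earlier return. To select the case in constant time, flag the big blossoms, and record for each $v$ the last time a one-node blossom at $v$ was merged. If $B$ is big, the case is (ii). Otherwise it is (i), (ii) or (iii) according as that time is undefined, later than the push of $a$, or earlier. Growing, merging and listing paths are done as in Section 5. ∎
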